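\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Singular loci of arrangements by deletion and restriction]{Cohen-Macaulay schemes on the singular locus of a hyperplane arrangement, by deletion and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $J$ be the Jacobian ideal of a hyperplane arrangement in $\mathbb P^n$. Migliore, Nagel and Schenck proved that the top dimensional part of $J$, the radical of $J$, and certain thickenings of the radical are Cohen-Macaulay, provided that each hyperplane contains the support of at most one non-reduced component. We give a short proof that works directly in $\mathbb P^n$ and uses no results from liaison theory. The point is that each of these ideals becomes principal on every hyperplane of the arrangement.

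We then recover their second theorem, on arrangements in $\mathbb P^3$ whose Hartshorne-Rao module has prescribed dimension and lives in a single degree, without computer calculations. Along the way we show that every reduced union of lines is evenly linked to the singular locus of a plane arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero and put $R=k[x_0,\dots,x_n]$, with $n\ge 2$. An arrangement $\mathcal A$ of at least two hyperplanes in $\mathbb P^n$ is given by a product $F$ of pairwise independent linear forms. The partial derivatives of $F$ generate an ideal $J$ of height two, which usually has embedded components. Migliore, Nagel and Schenck \cite{MNS} attach three unmixed ideals to it. The first is $\overline J$, the intersection of the primary components of height two. The second is $\sqrt J=\p_1\cap\dots\cap\p_s$. For the third, let $a_i$ be the number of linear factors of $F$ in $\p_i$, and form $\bigcap \p_i^{b_i}$, where $b_i=1$ if $a_i=2$, and $0\le b_i\le a_i$ is arbitrary if $a_i\ge3$.

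Our purpose is to give a simpler proof of their main theorem \cite[Theorem 3.2, Corollaries 3.5--3.7]{MNS}, which appears below as Corollary \ref{main cor}.

\medskip

\noindent{\bf Theorem} (Migliore--Nagel--Schenck){\bf .} {\em Suppose that every linear factor of $F$ lies in the associated prime of at most one non-reduced component of $\overline J$. Then $R/\overline J$, $R/\sqrt J$ and $R/\bigcap\p_i^{b_i}$ are Cohen-Macaulay.}

\medskip

The proof in \cite{MNS} has three stages. Working in $\mathbb P^3$, it joins the non-reduced components, each of which is arithmetically Cohen-Macaulay (ACM), by Schwartau's liaison addition theorem \cite{Sw}, \cite{GM}. It then brings in the remaining planes by basic double linkage. Finally it passes to $\mathbb P^n$ by a theorem that lifts the ACM property from a general hyperplane section of a locally Cohen-Macaulay scheme. Migliore and Nagel \cite{MN1} later extended the result to hypersurface arrangements, again with liaison addition as the main tool.

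We replace all three stages by one induction on the number of hyperplanes. Let $I$ be one of the three ideals and let $L$ be any linear factor of $F$. Unique factorization shows that the image of $I$ in $R/(L)$ is principal, so up to shifts there is an exact sequence
\[
0\to I:L\to I\to R/(L)\to 0.
\]
Thus $I$ has projective dimension at most one as soon as $I:L$ does. The obstacle is that $\overline J:L$ need not come from the Jacobian ideal of $F/L$. It disappears if we remember only two things about a non-reduced component: it is defined by forms in two variables, and its ideal contains $F$. These properties pass to $I:L$ and $F/L$. The only homological theorem we need is the Auslander--Buchsbaum formula.

Removing hyperplanes one at a time is a familiar device, and in the language of liaison each of our steps undoes a basic double link \cite{LR}. It has been applied to star configurations \cite{GHM}, to fat points \cite{GMS}, \cite{CHT}, and to fat linear subspaces \cite{FHL}. The closest precedent is \cite{MN2}. There Migliore and Nagel observe that adding a hyperplane through a component is not a basic double link on $\overline J$. They get around this by linking $\overline J$ to a ``general residual,'' on which it is one when the hyperplane is otherwise general. Our contribution is the larger class of ideals, closed under $I\mapsto I:L$, which lets the induction run on $\overline J$ itself and treats the three ideals together.

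The proof is complete at the end of \S\ref{main sect}. In \S\ref{liaison sect}, which it does not depend on, we also reprove the second theorem in the introduction of \cite{MNS}. For $n=3$ write $\overline C_F$ and $C_F^{red}$ for the curves defined by $\overline J$ and $\sqrt J$, and $M(C)$ for the Hartshorne-Rao module of a curve $C$. The statement is as follows (see Theorem \ref{rao thm}).

\medskip

\noindent{\bf Theorem} (Migliore--Nagel--Schenck){\bf .} {\em For every $r\ge1$ there is a plane arrangement such that $M(\overline C_F)$ has dimension $r$ and is concentrated in one degree. Every larger degree is attained by another such curve in the same even liaison class. The same holds for the curves $C_F^{red}$.}

\medskip

\noindent The original proof starts from Betti diagrams found by computer; here the modules are computed by hand. We close with two questions in \S\ref{questions}.

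\section{Tools}

\begin{notation}
Throughout, $F$ is a product of pairwise independent linear forms, called its {\em factors}, and $J=J_F$ is its Jacobian ideal. A {\em linear prime} is an ideal $\p$ generated by two independent linear forms. We write $F_\p$ for the product of the factors lying in $\p$, and call $\p$ a {\em flat} of $F$ if $\deg F_\p\ge2$.

An ideal $Q$ is {\em binary at} the linear prime $\p=(x,y)$ if it is generated by homogeneous elements of $k[x,y]$ and contains a power of $\p$. We allow $Q=R$, and we regard the zero ring as Cohen-Macaulay.
\end{notation}

\begin{remark}\label{binary}
Let $Q$ be binary at $\p=(L,y)$, where $L$ and $y$ are linear forms. Write $Q=Q_0R$ with $Q_0\subseteq k[L,y]$ a homogeneous ideal, and view $R$ as a polynomial ring over $k[L,y]$.
\begin{enumerate}
\item {\em If $u\notin\p$ then $Q:u=Q$.} Indeed, a composition series of $k[L,y]/Q_0$ gives a finite filtration of $R/Q$ with quotients $R/\p$. So $Q$ is $\p$-primary or equal to $R$.
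\item {\em The ideal $Q:L$ is binary at $\p$}, since it equals $(Q_0:L)R$.
\item {\em There is a form $h\in Q$ with $Q\subseteq(L,h)$ and $h\equiv y^e \pmod L$ for some $e\ge 0$.} Indeed, modulo $L$ each generator is a scalar times a power of $y$. Take a non-zero one of least degree and rescale it.
\end{enumerate}
\end{remark}

The components of $\overline J$ are known (see \cite[Proposition 4.1]{MN1}). We include the argument to keep the paper self-contained.

\begin{lemma}\label{jac}
The minimal primes of $J$ are the flats of $F$. The primary component at a flat $\p$ is $J_{F_\p}$. It is binary at $\p$, it contains $F$, and it equals $\p$ if and only if $\deg F_\p=2$.
\end{lemma}

\begin{proof}
By Euler's formula $F\in J$, so a prime containing $J$ contains a factor $L$. Since $\partial_iF\equiv(\partial_iL)F/L \pmod L$, it contains a second factor, and hence a flat.

Let $\p=(x,y)$ be a flat, with $x,y$ taken among the coordinates. Write $F=uf$, where $f=F_\p\in k[x,y]$ and $u\notin\p$. We have $f\in J_f=(f_x,f_y)$ by Euler's formula. As $f$ has no repeated factor, $f_x$ and $f_y$ are coprime forms of degree $\deg f-1$. So $J_f$ is binary at $\p$, and it equals $\p$ exactly when $\deg f=2$. Finally, the identities
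\[
\partial_iF=u\,\partial_if+f\,\partial_iu,\qquad u^2\,\partial_if=u\,\partial_iF-F\,\partial_iu
\]
give $u^2J_f\subseteq J\subseteq J_f\subseteq\p$. Thus $\p$ is a minimal prime of $J$, with component $J_f$.
\end{proof}

\section{A sufficient condition for the ACM property}\label{main sect}

We first state the result in the form suited to induction. The members of $\Sigma$ are not required to be flats, and $F=1$ is allowed.

\begin{theorem}\label{main thm}
Let $\Sigma$ be a finite set of linear primes such that
\begin{itemize}
\item[(a)] every flat of $F$ outside $\Sigma$ contains exactly two factors;
\item[(b)] no factor of $F$ lies in two members of $\Sigma$.
\end{itemize}
For each $\p\in\Sigma$ let $Q_\p$ be an ideal that is binary at $\p$ and contains $F$. Put
\[
I=\bigcap_{\p\in\Sigma}Q_\p\ \cap\bigcap_{\text{flats }\q\notin\Sigma}\q .
\]
Then $\pd_R I\le1$, and $R/I$ is Cohen-Macaulay.
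\end{theorem}

\begin{proof}
We keep $\Sigma$ fixed and use induction on $\deg F$. If $F=1$ then $I=R$. Otherwise let $L$ be any factor.

\smallskip

{\em Deletion.} Passing from $I$ to $I:L$ replaces each $Q_\p$ by $Q_\p:L$, which is binary and contains $F/L$. It also removes the flats $\q\notin\Sigma$ that contain $L$. By (a), those that remain are exactly the flats of $F/L$ outside $\Sigma$. So $\pd(I:L)\le1$ by induction.

\smallskip

{\em Restriction.} If $L$ lies in some $\p\in\Sigma$, put $E=F_\p$ and take $h\in Q_\p$ as in Remark \ref{binary}(3). If it does not, put $E=L$ and $h=1$, and disregard $\p$ in what follows. Let $G=F/E$. We claim that $hG$ generates the image of $I$ in the polynomial ring $R/(L)$.

First, $hG\in I$. Indeed, by (b) a prime $\p'\in\Sigma$ other than $\p$ does not contain $E$, so $G\in Q_{\p'}:E=Q_{\p'}$. A flat outside $\Sigma$ cannot contain two factors of $E$, since they would generate $\p$, so it too contains $G$.

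Next, let $L'$ be a factor of $G$. By (b) the flat $(L,L')$ is outside $\Sigma$. Hence it contains $I$, and by (a) it contains no third factor. So modulo $L$ the factors of $G$ are pairwise independent linear forms, and each divides every element of $I$. Modulo $L$ the form $h\equiv y^e$ also divides every element of $I$, and it is coprime to each $L'$ because $L'\notin\p=(L,y)$. The claim follows by unique factorization.

\smallskip

Since $hG$ is non-zero modulo $L$, we obtain an exact sequence
\[
0\longrightarrow (I:L)(-1)\stackrel{L}{\longrightarrow} I\longrightarrow (R/(L))(-\deg hG)\longrightarrow0 .
\]
Both ends have projective dimension at most one, and therefore so does $I$. As $I$ has height two or equals $R$, the Auslander--Buchsbaum formula shows that $R/I$ is Cohen-Macaulay.
\end{proof}

The main theorem of \cite{MNS} is a special case.

\begin{corollary}\label{main cor}
Let $\mathcal A$ be an arrangement in $\mathbb P^n$, each of whose hyperplanes contains the support of at most one non-reduced component of $\overline J$. Then $R/\overline J$, $R/\sqrt J$ and $R/\bigcap\p_i^{b_i}$ are Cohen-Macaulay, for any exponents $b_i$ as in the introduction.
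\end{corollary}

\begin{proof}
Let $\Sigma$ be the set of flats containing three or more factors. Then (a) is clear, and by Lemma \ref{jac} condition (b) is the hypothesis. For $\p=\p_i\in\Sigma$ take $Q_\p=J_{F_\p}$, $\p$ or $\p^{b_i}$, respectively. Each of these is binary at $\p$ and contains $F$.
\end{proof}

The next example shows the intermediate ideals that the induction passes through.

\begin{example}
Let $F=xy(x+y)z$, $\p=(x,y)$, $\Sigma=\{\p\}$ and $I=\overline J$. We delete the factors from left to right.
\[
\begin{array}{c|c|c}
L & Q_\p\text{ before deleting }L & hG\\ \hline
x & (x^2+2xy,\ y^2+2xy) & (y^2+2xy)z\\
y & (x+2y,\ y^2) & (x+2y)z\\
x+y & (x,y) & yz\\
z & R & 1
\end{array}
\]
The ideal $(x+2y,y^2)$ is neither a power of $\p$ nor a component of the Jacobian ideal of an arrangement. This is the reason for admitting all binary ideals in Theorem \ref{main thm}.
\end{example}

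\section{Non-ACM curves and their liaison classes}\label{liaison sect}

From now on $n=3$ and $\m=(x_0,\dots,x_3)$. A {\em curve} $C$ is defined by an unmixed homogeneous ideal $I$ of height two, and its Hartshorne-Rao module is
\[
M(C)=M(I)=\bigoplus_{t\in\mathbb Z} H^1(\mathbb P^3,\mathcal I_C(t))\cong H^1_\m(R/I)\cong H^2_\m(I).
\]
We need two standard facts, and we include their proofs. The first is basic double linkage \cite{LR}.

\begin{lemma}\label{bdl}
Let $I$ define a curve and let $L\notin I$ be a linear form. Suppose that $g\in I\subseteq(L,g)$ for a form $g$ not divisible by $L$. Then $M(I)\cong M(I:L)(-1)$, and the curves defined by $I$ and $I:L$ are evenly linked.
\end{lemma}

\begin{proof}
Put $I'=I:L$ and $e=\deg g$. Then $I=LI'+(g)$ and $g\in I'$, so there is an exact sequence
\[
0\to R(-e-1)\to I'(-1)\oplus R(-e)\to I\to0 .
\]
The isomorphism follows because $H^2_\m(R)=H^3_\m(R)=0$. Now choose a form $B\in\m I'$ coprime to $g$. As $L$ is a non-zerodivisor modulo $g$, we have $(g,LB):I=(g,B):I'$. So both curves are directly linked to the same curve.
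\end{proof}

\begin{lemma}\label{star}
Write $F=F_1\cdots F_m$ with the $F_i$ non-constant, and let $S=(F/F_1,\dots,F/F_m)$. Then $S=R$, or $R/S$ is Cohen-Macaulay of dimension two. Hence $M(I)\cong H^1_\m(S/I)$ whenever $I\subseteq S$ defines a curve.
\end{lemma}

\begin{proof}
The $F_i$ are pairwise coprime, so $\sum c_iF/F_i$ lies in $(F)$ if and only if $F_i\mid c_i$ for all $i$. Thus $S/(F)\cong\bigoplus R/(F_i)$ up to shifts, and $\pd S\le1$. The generators of $S$ have no common divisor, so the first assertion follows. It gives $H^0_\m(R/S)=H^1_\m(R/S)=0$, and hence the second.
\end{proof}

The restriction argument of \S\ref{main sect} allows us to complete any set of lines to a singular locus.

\begin{proposition}\label{complete}
Let $I$ be the intersection of a non-empty set of flats of $F$ that omits exactly $s$ flats. Then there is an arrangement $F'$, obtained from $F$ by adding $s$ planes, such that $M(C^{red}_{F'})\cong M(I)(-s)$ and $C^{red}_{F'}$ is evenly linked to the curve defined by $I$.
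\end{proposition}

\begin{proof}
If $s=0$ take $F'=F$. Otherwise let $\p$ be an omitted flat. Choose a linear form $L\in\p$ that does not divide $F$ and lies in no other flat of $F$. Let $y$ be a factor of $F_\p$, and put $g=yF/F_\p$. The flats of $LF$ containing $L$ are the ideals $(L,L')$ with $L'$ a factor of $g$. By the choice of $L$ they are distinct, and one of them is $\p$. Let $I^+$ be their intersection with $I$. It omits $s-1$ flats of $LF$, and $I^+:L=I$.

Every flat of $LF$ other than $\p$ contains a factor of $F/F_\p$, and $y\in\p$, so $g\in I^+$. Unique factorization modulo $L$ gives $I^+\subseteq(L,g)$. Now apply Lemma \ref{bdl} and induction on $s$.
\end{proof}

\begin{corollary}\label{lines}
Every reduced union of lines in $\mathbb P^3$ is evenly linked to the reduced singular locus of a plane arrangement.
\end{corollary}

\begin{proof}
Apply Proposition \ref{complete} to an arrangement having at least two planes through each of the lines.
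\end{proof}

We can now prove the second theorem of the introduction.

\begin{theorem}\label{rao thm}
Let $r\ge1$.
\begin{itemize}
\item[(i)] There is an arrangement of $9r$ planes with $M(\overline C_F)\cong k^r$, concentrated in degree $9r-1$.
\item[(ii)] There is an arrangement of $8r$ planes with $M(C^{red}_F)\cong k^r$, concentrated in degree $8r-4$.
\item[(iii)] Adding $t$ general planes to an arrangement preserves the even liaison classes of $\overline C_F$ and $C_F^{red}$, and moves both Hartshorne-Rao modules up by $t$ degrees.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We write the nine planes of \cite[Example 4.3(d)]{MNS} as the entries of a matrix whose rows and columns sum to zero:
\[
\begin{pmatrix}
x&y&-x-y\\
w&z&-w-z\\
-x-w&-y-z&x+y+z+w
\end{pmatrix}.
\]
Up to sign the entries are vectors of zeros and ones, and three distinct non-zero vectors of this kind are dependent only if one is the sum of the other two. So the dependent triples are just the rows and the columns. Let $F$ be the product of the entries of $r$ copies of this matrix, each in general coordinates, and put $d=9r$. The rows and columns give $6r$ {\em triple} flats, containing three factors each. Every other flat contains exactly two.

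Let $S$ be generated by the $d$ forms $F/L$, where $L$ runs over the entries. It contains $J$, and it is unmixed of height two by Lemma \ref{star}, so it contains $\overline J$. We claim that for $c_L\in R$,
\begin{equation}\label{criterion}
\sum_L c_L\frac FL\in\overline J\quad\Longleftrightarrow\quad\sum_{L\in\p}c_L\in\p\ \text{ for every triple flat }\p .
\end{equation}
The reduced components of $\overline J$ contain $S$, so they impose no condition. Let $\p$ be a triple flat with factors $L_1,L_2,L_3$, so that $L_1+L_2+L_3=0$. Differentiating with respect to $L_1$ and $L_2$, we find that its component is
\[
Q=(L_2L_3-L_1L_2,\ L_1L_3-L_1L_2).
\]
The terms of the sum with $L\notin\p$ are multiples of $L_1L_2L_3\in Q$. So modulo $Q$ the sum equals
\[
(c_{L_1}+c_{L_2}+c_{L_3})\,L_1L_2\,F/F_\p .
\]
Now $L_1\cdot L_1L_2$ and $L_2\cdot L_1L_2$ are both congruent to $L_1L_2L_3$, and so lie in $Q$. On the other hand $L_1L_2\notin Q$, since otherwise $Q$ would contain three independent quadrics. Thus $Q:L_1L_2=\p$. As $F/F_\p\notin\p$, this proves \eqref{criterion}.

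Consequently $S/\overline J$ is isomorphic to the image of
\[
\psi\colon R(1-d)^d\longrightarrow\bigoplus_{\p\text{ triple}}(R/\p)(1-d),\qquad (c_L)_L\longmapsto\Big(\sum_{L\in\p}c_L\Big)_\p .
\]
The target has depth two, so $M(\overline C_F)\cong H^1_\m(S/\overline J)\cong H^0_\m(\coker\psi)$. The cokernel has one summand for each copy of the matrix. This summand has generators $\rho_1,\rho_2,\rho_3$ for the rows and $\gamma_1,\gamma_2,\gamma_3$ for the columns. Its relations say that each generator is killed by its flat, and that $\rho_i+\gamma_j=0$ for all $i,j$. So it is cyclic, and its annihilator is the sum of the six flats, namely $\m$. Hence $\coker\psi\cong k^r$, in degree $d-1$.

\smallskip

(ii) Take $4r$ linear forms $x_i,y_i,z_i,w_i$ ($1\le i\le r$), any four of them independent. Put
\[
F_i=x_iy_iz_iw_i,\qquad F=F_1\cdots F_r,\qquad K_i=(x_i,y_i)\cap(z_i,w_i),
\]
and let $S=(F/F_1,\dots,F/F_r)$. A prime containing $S$ contains a flat $(L,L')$ whose two factors come from different $F_i$, and locally at such a flat $S$ equals $(L,L')$. By Lemma \ref{star}, $S$ has no embedded primes, so it is the intersection of these flats. Therefore $I=S\cap K_1\cap\dots\cap K_r$ is the intersection of all but $4r$ flats of $F$.

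Since $F_i\in K_i$ and $F/F_i$ is a non-zerodivisor modulo $K_i$, a sum $\sum_j c_jF/F_j$ lies in $K_i$ if and only if $c_i\in K_i$. Hence $S/I\cong\bigoplus_i(R/K_i)(4-4r)$. The exact sequence
\[
0\to R/K_i\to R/(x_i,y_i)\oplus R/(z_i,w_i)\to k\to0
\]
gives $H^1_\m(R/K_i)\cong k$, in degree zero. By Lemma \ref{star}, $M(I)\cong k^r$, in degree $4r-4$. Now apply Proposition \ref{complete} with $s=4r$.

\smallskip

(iii) Let $L$ be a linear form lying in no flat of $F$. Let $I'$ be $\overline{J_F}$ or $\sqrt{J_F}$, and let $I$ be the corresponding ideal for $LF$. By Lemma \ref{jac}, $I$ is the intersection of $I'$ with the distinct primes $(L,L')$, where $L'$ runs over the factors of $F$. So $I:L=I'$ and $F\in I\subseteq(L,F)$. Apply Lemma \ref{bdl}, and do this $t$ times.
\end{proof}

\begin{remark}
In degree $d-1$, the criterion \eqref{criterion} is closely related to work of DiPasquale, Sidman and Traves \cite{DST}, who interpret the forms of least degree in saturations of $J$ geometrically. The computation of $M(I)$ in (ii) amounts to a special case of liaison addition \cite{Sw}, carried out directly.
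\end{remark}

\section{Open questions}\label{questions}

\begin{enumerate}
\item Beyond the hypothesis of Corollary \ref{main cor}, when can the factors be ordered so that every ideal $\overline J:(L_1\cdots L_{j-1})$ becomes principal modulo $L_j$? By the exact sequence in the proof of Theorem \ref{main thm}, such an order forces $R/\overline J$ to be Cohen-Macaulay.

\item The first question in \cite[\S7]{MNS} asks which even liaison classes contain curves coming from arrangements. For the curves $C_F^{red}$, Corollary \ref{lines} shows that these are exactly the classes containing a reduced union of lines. Is there a similar description for the curves $\overline C_F$?
\end{enumerate}

\begin{thebibliography}{MNS}

\bibitem[CHT]{CHT} S. Cooper, B. Harbourne and Z. Teitler, {\em Combinatorial bounds on Hilbert functions of fat points in projective space}, J. Pure Appl. Algebra {\bf 215} (2011), 2165--2179.

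\bibitem[DST]{DST} M. DiPasquale, J. Sidman and W. Traves, {\em Geometric aspects of the Jacobian of a hyperplane arrangement}, arXiv:2209.04929.

\bibitem[FHL]{FHL} G. Fatabbi, B. Harbourne and A. Lorenzini, {\em Inductively computable unions of fat linear subspaces}, J. Pure Appl. Algebra {\bf 219} (2015), 5413--5425.

\bibitem[GHM]{GHM} A.V. Geramita, B. Harbourne and J. Migliore, {\em Star configurations in $\mathbb P^n$}, J. Algebra {\bf 376} (2013), 279--299.

\bibitem[GM]{GM} A.V. Geramita and J. Migliore, {\em A generalized liaison addition}, J. Algebra {\bf 163} (1994), 139--164.

\bibitem[GMS]{GMS} A.V. Geramita, J. Migliore and L. Sabourin, {\em On the first infinitesimal neighborhood of a linear configuration of points in $\mathbb P^2$}, J. Algebra {\bf 298} (2006), 563--611.

\bibitem[LR]{LR} R. Lazarsfeld and A.P. Rao, {\em Linkage of general curves of large degree}, in: Algebraic geometry -- open problems (Ravello, 1982), Lecture Notes in Math. {\bf 997}, Springer, 1983, 267--289.

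\bibitem[MN1]{MN1} J. Migliore and U. Nagel, {\em Jacobian schemes arising from hypersurface arrangements in $\mathbb P^n$}, arXiv:2312.01192.

\bibitem[MN2]{MN2} J. Migliore and U. Nagel, {\em Jacobian ideals of hyperplane arrangements and their graded Betti numbers}, arXiv:2508.12113.

\bibitem[MNS]{MNS} J. Migliore, U. Nagel and H. Schenck, {\em Schemes supported on the singular locus of a hyperplane arrangement in $\mathbb P^n$}, arXiv:1908.03939.

\bibitem[Sw]{Sw} P. Schwartau, {\em Liaison addition and monomial ideals}, Ph.D. thesis, Brandeis University, 1982.

\end{thebibliography}

\end{document}
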